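# Iterated filtering with a fixed number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterated filtering is run with a fixed number of particles and a perturbation scale that decreases to zero, whereas its published convergence theory requires the number of particles to grow. We determine what the standard algorithm, IF2, computes with a fixed number $J\ge2$ of particles. The parameter swarm follows a nondegenerate diffusion. Under slow cooling, its law converges to the invariant law of this diffusion, and under no cooling schedule does it converge to the maximum likelihood estimate. To leading order in $J$, the drift is proportional to the score divided by the probability that two particles acquire a common ancestor in one pass through the data. This yields an explicit law for the final error: with $p$ parameters and $N$ observations, the log likelihood falls short of a local maximum by approximately $(v+N/J)\chi^2_p/4$, where $v$ is the relative variance of the particle filter likelihood estimate. Since $v$ depends on the parameter, slowly cooled IF2 can select the wrong mode with probability tending to one as $J$ increases. We identify the modes that it selects and give a one-line modification that restores the global maximum.

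## 1. Introduction

Partially observed Markov process (POMP) models are often easy to simulate and hard to fit. Iterated filtering addresses this by attaching a parameter value to each particle of a sequential Monte Carlo filter, perturbing these values randomly, and filtering the data repeatedly while the perturbations shrink. It was introduced by Ionides, Bretó and King (2006). The version in general use is the IF2 algorithm of Ionides et al. (2015), distributed in the software of King, Nguyen and Ionides (2016). A user chooses a number of particles $J$ and a *cooling schedule* $\sigma_m\to0$ for the perturbation scale, and keeps $J$ fixed throughout.

Existing theory concerns other limits. Ionides et al. (2011) proved convergence of the original algorithm when the number of particles increases with the iteration. For IF2, Ionides et al. (2015) first let $J$ and the number of iterations grow at fixed $\sigma$, and then showed that the limit concentrates at the maximum likelihood estimate as $\sigma\to0$. Gerber and Douc (2022) and Chen et al. (2024) allow vanishing perturbations, but their consistency theorems are for exact filters. These results leave open what the implemented algorithm converges to, how the answer depends on $J$, and whether slower cooling can compensate for a small $J$.

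This article answers these questions. Write $\ell$ for the log likelihood and $\Sigma$ for the perturbation covariance accumulated in one pass at unit scale. On the clock $t_m=\sigma_1^2+\dots+\sigma_m^2$, the swarm follows

$$
d\theta=b_J(\theta)\,dt+\Sigma^{1/2}dW,\qquad b_J=\frac{\Sigma\nabla\ell}{\rho_J}+O(1),\qquad \rho_J\sim\frac{\kappa}{J},\tag{1}
$$

where $\rho_J(\theta)$ is a coalescence probability and $\kappa(\theta)$ is explicit. The noise in (1) does not decrease with $J$, and the cooling schedule appears only through the clock. Thus, once the perturbations are small, further cooling slows the search without sharpening it. The algorithm samples the likelihood at a temperature $\rho_J/2$ that varies over the parameter space.

Several of our ideas come from population genetics. A swarm under neutral resampling is a Cannings (1974) model, and its coherent wandering was studied by Moran (1975) and Kingman (1976). The closest earlier limit theorem that we know is the canonical diffusion of Champagnat and Lambert (2007), obtained for birth–death populations with rare mutations. Sella and Hirsh (2005) interpret inverse population size as a temperature, and Gillespie (1974) showed that the variance of reproduction affects selection. Landauer (1975) observed that a nonuniform temperature can change which of two stable states is preferred. Cerf (1998) studied mode selection in genetic algorithms with increasing selection pressure. In IF2, every particle mutates at every step, and fitness arises from an interacting filter over a latent process. Our contribution is the limit theory in this setting, and the identification of the temperature with the Monte Carlo error of that filter.

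Section 2 develops a Taylor series argument for a general scheme of perturbation and resampling. Section 3 applies it to POMP models, identifies the drift, and derives the consequences for likelihood maximization. Section 4 discusses the practical meaning and the limitations of the results. The standard facts that we use about diffusions are collected in the Appendix.

## 2. Iterated resampling

We take all functions of the parameter $\theta\in\mathbb R^p$ to be $2\pi$-periodic in each coordinate, so that the parameter space is a torus $\mathbb T$. This gives compactness without boundary effects. Particles are kept in $\mathbb R^p$ and start in $[0,2\pi]^p$. We write $\|F\|_k$ for the largest supremum norm of $F$ and its derivatives up to order $k$.

A *swarm* is a collection $\Theta=(\Theta_1,\dots,\Theta_J)$ of parameter values, with $J\ge2$. Its mean, covariance and diameter are

$$
\bar\theta=\frac1J\sum_j\Theta_j,\qquad S=\frac1{J-1}\sum_j(\Theta_j-\bar\theta)(\Theta_j-\bar\theta)^\top,\qquad D=\max_{i,j}|\Theta_i-\Theta_j|.
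$$

One iteration has stages $n=0,\dots,N$, each holding $J$ particles. An *ancestry* $a=(a_0,\dots,a_N)$ is a sequence of maps from $\{1,\dots,J\}$ to itself. Here $a_n(j)$ is the parent at stage $n$ of particle $j$ at the next stage, and $a_N$ selects the output. Given perturbations $Z_{n,j}$ and a scale $\sigma\le1$, set

$$
\vartheta_{0,j}=\Theta_j+\sigma Z_{0,j},\qquad \vartheta_{n,j}=\vartheta_{n-1,a_{n-1}(j)}+\sigma Z_{n,j},\qquad \Theta_j^+=\vartheta_{N,a_N(j)}.
$$

We write $\vartheta(a)$ for the array $(\vartheta_{n,j})$. The ancestor at stage $n$ of output $j$ is $A_n(j)$, where $A_n=a_n\circ\dots\circ a_N$. The number of outputs descending from particle $(n,i)$ is $\nu_{n,i}=\#\{j:A_n(j)=i\}$. We assume the following.

**(A1)** The $Z_{n,j}$ are independent and are drawn afresh at each iteration. Their law depends only on $n$, and has mean zero, covariance $\Sigma_n$ and finite moments of all orders. The matrix $\Sigma=\sum_n\Sigma_n$ is positive definite.

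**(A2)** There are infinitely differentiable periodic functions $\pi_a$ such that, for all values of $\Theta$ and $Z$, the ancestry equals $a$ with conditional probability $\pi_a(\vartheta(a))$.

**(A3)** When $\sigma=0$, permuting the input particles permutes the law of $(\nu_{0,1},\dots,\nu_{0,J})$ in the same way.

**(A4)** There is a $c_0>0$ such that, for each $i$, some ancestry with $A_n(j)=i$ for all $n$ and $j$ satisfies $\pi_a\ge c_0$.

The *neutral law* $\mathbb P_\theta$ gives ancestry $a$ the probability $\pi_a(\theta,\dots,\theta)$, independently of $Z$. Let $(I,I')$ be an independent, uniformly chosen pair of distinct outputs, and define

$$
\rho(\theta)=\mathbb P_\theta\{A_0(I)=A_0(I')\},\qquad \Lambda(\theta)=\sum_{n=0}^N\mathbb P_\theta\{A_n(I)\ne A_n(I')\}\,\Sigma_n .
$$

Let $\psi_{n,i}(\theta,\delta)$ be the expectation of $\nu_{n,i}$ when particle $(n,i)$ and its descendants have parameter $\theta+\delta$ and all other particles have parameter $\theta$. Put

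$$
\alpha_n(\theta)=\frac1J\sum_i\nabla_\delta\psi_{n,i}(\theta,0),\qquad b=\frac{\Lambda\alpha_0}{\rho}+\sum_{n=0}^N\Sigma_n\alpha_n.\tag{2}
$$

These functions are smooth, since $\rho\ge c_0$. Define the generator

$$
\mathcal AF=b^\top\nabla F+\tfrac12\operatorname{tr}(\Sigma\nabla^2F),
$$

with semigroup $T_t$ and invariant law $\mu$ on $\mathbb T$. In this section, constants may depend on $J$, on the $\pi_a$ and on the law of $Z$. They do not depend on the swarm or the cooling schedule.

The mean of the swarm is not a Markov chain. However, its first two conditional moments are affine in $S$ to leading order, and this allows an explicit correction. The device is a perturbed test function in the sense of Kushner (1984).

**Theorem 1.** *Assume (A1)–(A4). For a smooth function $F$ on $\mathbb T$, define*

$$
\widehat F(\Theta)=F(\bar\theta)+\operatorname{tr}\{S\,\Gamma_F(\bar\theta)\},\qquad \Gamma_F=\rho^{-1}\alpha_0\nabla F^\top+\tfrac12(1-J^{-1})\nabla^2F.
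$$

*Then*

$$
\big|E[\widehat F(\Theta^+)\mid\Theta]-\widehat F(\Theta)-\sigma^2\mathcal AF(\bar\theta)\big|\le C\|F\|_3\,(D^3+\sigma^3).\tag{3}
$$

*Moreover, there is an $r<1$ such that, for $1\le q\le8$,*

$$
E[(D^+)^q\mid\Theta]^{1/q}\le rD+C\sigma,\qquad E[(D^+)^q\mid\Theta]\le rD^q+C\sigma^q.\tag{4}
$$

*Proof.* Condition on $\Theta$. Write $\theta=\bar\theta$, $u_i=\Theta_i-\theta$ and $\zeta=\sum_n\max_j|Z_{n,j}|$. Every $\vartheta_{n,j}$ is within $D+\sigma\zeta$ of $\theta$. Also,

$$
D^+\le D\,1\{A_0\text{ is not constant}\}+2\sigma\zeta.
$$

Minkowski's inequality and (A4) give the first bound in (4), and the second follows by convexity.

The displacement of the mean is

$$
\Delta=\bar\theta^+-\theta=\frac1J\sum_i\nu_{0,i}u_i+\frac\sigma J\sum_{n,i}\nu_{n,i}Z_{n,i}.\tag{5}
$$

Let $d_{a,n,i}$ be the sum of the gradients of $\pi_a$, evaluated at $(\theta,\dots,\theta)$, with respect to the parameters of particle $(n,i)$ and its descendants under $a$. Taylor's theorem gives

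$$
\pi_a(\vartheta(a))=\pi_a(\theta,\dots,\theta)+\sum_kd_{a,0,k}^\top u_k+\sigma\sum_{n,i}d_{a,n,i}^\top Z_{n,i}+O\{(D+\sigma\zeta)^2\}.\tag{6}
$$

Multiply (5) by (6), sum over $a$ and average over $Z$. The term of order zero in (6) contributes nothing, because $E_\theta\nu_{0,i}=1$ by (A3) and $\sum_iu_i=0$. Products of a $u$ and a $Z$ have mean zero.

The vector $\sum_a\nu_{0,i}d_{a,0,k}$ is the gradient of $E\nu_{0,i}$ with respect to $\Theta_k$ at $\sigma=0$. By (A3) and the identity $\sum_i\nu_{0,i}=J$, it equals $\alpha_0$ if $i=k$ and $-\alpha_0/(J-1)$ otherwise. The products of two $u$'s therefore contribute $S\alpha_0$. The products of two $Z$'s contribute $\sigma^2\sum_n\Sigma_n\alpha_n$. With

$$
R=\rho(\theta)S-\sigma^2\Lambda(\theta),
$$

we obtain

$$
E\Delta=\sigma^2b+\rho^{-1}R\alpha_0+O(D^3+\sigma^3).\tag{7}
$$

For second moments, replacing the law of the ancestry by $\mathbb P_\theta$ costs $O(D^3+\sigma^3)$. The matrix $S^+$ is half the average of $(\Theta_I^+-\Theta^+_{I'})(\Theta_I^+-\Theta^+_{I'})^\top$ over $(I,I')$. Under $\mathbb P_\theta$, given that $A_0(I)\ne A_0(I')$, these two ancestors form a uniform pair by (A3). Hence $E_\theta S^+=(1-\rho)S+\sigma^2\Lambda$, and so

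$$
ES^+=S-R+O(D^3+\sigma^3).\tag{8}
$$

Next, we have the identity

$$
\frac1J\sum_j(\Theta_j^+-\theta)(\Theta_j^+-\theta)^\top=\Delta\Delta^\top+(1-J^{-1})S^+.
$$

The neutral expectation of its left side is $(1-J^{-1})S+\sigma^2\Sigma$. Therefore

$$
E\Delta\Delta^\top=\sigma^2\Sigma+(1-J^{-1})R+O(D^3+\sigma^3).\tag{9}
$$

By (7) and (9), the expected increment of $F(\bar\theta)$ is $\sigma^2\mathcal AF+\operatorname{tr}(R\,\Gamma_F)$, up to the error allowed in (3). By (8) and the Lipschitz continuity of $\Gamma_F$, the expected increment of $\operatorname{tr}(S\,\Gamma_F)$ is $-\operatorname{tr}(R\,\Gamma_F)$, up to the same error. Adding these proves (3). ∎

The correction does not involve $\sigma$, so we need no regularity of the cooling schedule. Let $\Theta^m$ be the swarm after $m$ iterations with scales $\sigma_1,\dots,\sigma_m\in(0,1]$. Write $\bar\theta_m$ and $D_m$ for its mean and diameter, and $\mathcal F_m$ for its history. Set $t_m=\sum_{k=1}^m\sigma_k^2$, with the convention $\sigma_0=1$. Iterating (4) gives

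$$
ED_m^q\le C\sum_{k=0}^mr^{m-k}\sigma_k^q,\qquad 1\le q\le 8.\tag{10}
$$

**Theorem 2.** *Assume (A1)–(A4). There are $\lambda>0$ and $C<\infty$ such that, for every cooling schedule and starting swarm, every $M$ and $j$, and every smooth $F$,*

$$
|EF(\Theta_j^M)-\mu(F)|\le C\|F\|_4\,\varepsilon_M,\qquad ED_M\le C\varepsilon_M,\tag{11}
$$

*where*

$$
\varepsilon_M=\max_{0\le m\le M}\sigma_me^{-\lambda(t_M-t_m)}.
$$

*If all particles start at $\theta_0$, then (11) also holds with $T_{t_M}F(\theta_0)$ in place of $\mu(F)$ and with $m=0$ omitted from the maximum.*

*Proof.* Take $\|F\|_4=1$ and put $F_m=T_{t_M-t_m}F-\mu(F)$. By (B1) in the Appendix, $\|F_m\|_4\le Ce^{-2\lambda(t_M-t_m)}$. We decrease $\lambda$ if necessary so that $re^{2\lambda}<1$. Since $F_{m-1}=T_{\sigma_m^2}F_m$,

$$
\|F_{m-1}-F_m-\sigma_m^2\mathcal AF_m\|_0\le C\sigma_m^4\|F_m\|_4,\qquad \|F_{m-1}-F_m\|_2\le C\sigma_m^2\|F_m\|_4.
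$$

Combining these bounds with (3) gives

$$
|E\widehat F_m(\Theta^m)-E\widehat F_{m-1}(\Theta^{m-1})|\le Ce^{-2\lambda(t_M-t_m)}(ED_{m-1}^3+\sigma_m^3).
$$

Sum over $m$, using (10) and $t_m-t_k\le m-k$. The total is at most

$$
C\sum_{k=0}^M\sigma_k^3e^{-2\lambda(t_M-t_k)}\le C\varepsilon_M\Big(1+\sum_{k=1}^M\sigma_k^2e^{-\lambda(t_M-t_k)}\Big)\le C\varepsilon_M.
$$

Since $\sigma_k\le\varepsilon_Me^{\lambda(M-k)}$, (10) also gives $E(D_M+D_M^2)\le C\varepsilon_M$. Finally,

$$
\widehat F_M(\Theta^M)=F(\Theta_j^M)-\mu(F)+O(D_M+D_M^2),\qquad \widehat F_0(\Theta^0)=O(e^{-2\lambda t_M}).
$$

This proves (11). If all particles start at $\theta_0$, the terms with $k=0$ are absent and $\widehat F_0(\Theta^0)=T_{t_M}F(\theta_0)-\mu(F)$. ∎

If $\sigma_m\to0$ and $\sum_m\sigma_m^2=\infty$, then $\varepsilon_M\to0$, and the swarm converges in law to a single point drawn from $\mu$. For geometric cooling, $\sigma_m=\gamma^m$ with $1/2\le\gamma<1$, we have $t_\infty-t_m=\sigma_m^2\gamma^2/(1-\gamma^2)$. Hence $\limsup_M\varepsilon_M\le C(1-\gamma)^{1/2}$, and slow geometric cooling leads to the same law $\mu$. We next describe individual runs.

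**Theorem 3.** *Assume (A1)–(A4), and let $\sigma_m\to0$.*

*(a) If $\sum_m\sigma_m^2=\infty$ then, almost surely, $t_M^{-1}\sum_{m=1}^M\sigma_m^2\delta_{\bar\theta_{m-1}}$ converges weakly to $\mu$. In particular, $\bar\theta_m$ enters every nonempty open subset of $\mathbb T$ infinitely often.*

*(b) If $\sum_m\sigma_m^2<\infty$, all particles converge almost surely to a common limit $\theta_\infty$, and the law of $\theta_\infty$ has no atoms.*

*In either case, $\bar\theta_m$ converges to any specified point with probability zero.*

*Proof.* (a) Suppose that $\xi_m$ are martingale differences with $E\xi_m^2\le C\sum_{k\le m}r^{m-k}\sigma_k^2$. Then

$$
\sum_m\frac{E\xi_m^2}{(1+t_m)^2}\le C\sum_k\frac{\sigma_k^2}{(1+t_k)^2}<\infty,
$$

so $\sum_{m\le M}\xi_m=o(t_M)$ almost surely, by Kronecker's lemma. By (10), this applies to $\xi_m=D_m^3-E[D_m^3\mid\mathcal F_{m-1}]$. Then (4) gives

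$$
(1-r)\sum_{m\le M}D_m^3\le C+C\sum_{m\le M}\sigma_m^3+o(t_M)=o(t_M).
$$

For smooth $F$, let $G$ be a smooth solution of $\mathcal AG=F-\mu(F)$, as in (B1). The increments of $\widehat G(\Theta^m)$ are bounded by $C(|\bar\theta_m-\bar\theta_{m-1}|+D_{m-1}^2+D_m^2)$. Their martingale parts therefore satisfy the bound above. Summing (3), and using $|\widehat G(\Theta^M)|\le C(1+D_M^3)$, we obtain

$$
\sum_{m\le M}\sigma_m^2\{F(\bar\theta_{m-1})-\mu(F)\}=o(t_M).
$$

A countable dense family of functions $F$ gives weak convergence. The last assertion of (a) holds because $\mu$ has a positive density.

(b) Condition on $\mathcal F_m$, and put $s^2=D_m^2+\sum_{k>m}\sigma_k^2>0$. The first bound in (4) and Young's convolution inequality give

$$
\sum_{k\ge m}(ED_k^8)^{1/4}\le Cs^2.\tag{12}
$$

In particular, $D_k\to0$ almost surely. Split the increments of $\bar\theta_k$ after time $m$ into conditional means and martingale differences. Using (6) only to order zero shows that the conditional means are $O(D_{k-1}^2+\sigma_k^2)$. By (12) and Burkholder's inequality, both series converge almost surely, and

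$$
\theta_\infty=\bar\theta_m+B+Y,\qquad E|B|^4\le Cs^8,\qquad EY=0,\qquad E|Y|^4\le Cs^4.
$$

For a single iteration and any vector $z$, condition (A4) gives

$$
E|\bar\theta^+-z|^2\ge c_0\sum_iE\Big|\Theta_i+\sigma\sum_nZ_{n,i}-z\Big|^2\ge c(D^2+\sigma^2).
$$

It follows that $E|Y|^2\ge cs^2$. Thus, for every $z$,

$$
E|Y-z|^2\ge c(s^2+|z|^2),\qquad E|Y-z|^4\le C(s^2+|z|^2)^2.
$$

The Paley–Zygmund inequality supplies $c_1>0$, independent of $m$ and $z$, such that $\mathbb P(|Y-z|\ge c_1s)\ge c_1$. Also, $\mathbb P(|B|\ge c_1s)\le Cs^4$. Consequently, for any $\theta\in\mathbb R^p$,

$$
\mathbb P(\theta_\infty=\theta\mid\mathcal F_m)\le1-c_1+Cs^4.
$$

As $m\to\infty$, we have $s\to0$ almost surely, while the left side converges to $1\{\theta_\infty=\theta\}$ by Lévy's zero–one law. This indicator must therefore vanish. A point of $\mathbb T$ has countably many representatives, so the conclusion also holds on $\mathbb T$. ∎

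## 3. Iterated filtering for POMP models

Let $X_0,\dots,X_N$ be a Markov process with initial law $P_0(\cdot\,;\theta)$ and transition kernels $P_n(x,\cdot\,;\theta)$. The observations $Y_1,\dots,Y_N$ are conditionally independent given this process, and the data $y^*_{1:N}$ are fixed. Write

$$
g_n(x;\theta)=f_{Y_n|X_n}(y_n^*\mid x;\theta).
$$

The likelihood is $L(\theta)$, and $\ell=\log L$. We assume the following.

**(A5)** There is an $\epsilon>0$ such that $\epsilon\le g_n(x;\theta)\le\epsilon^{-1}$ for all $n$, $x$ and $\theta$.

**(A6)** The model is periodic in $\theta$. The maps $\theta\mapsto g_n(\cdot\,;\theta)$ and $\theta\mapsto P_n(\cdot,\cdot\,;\theta)$ are infinitely differentiable, for the supremum norm and for the total variation norm uniformly in $x$, respectively.

Condition (A5) is also used by Ionides et al. (2015). No mixing condition is imposed. Algorithm 1 with $K=0$ is IF2. The optional line 9 is the modification studied in Theorem 8.

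---

**Algorithm 1.** Iterated filtering, with an optional bottleneck.

**Input:** a POMP model and data; a starting swarm $\Theta^0$ of size $J$; perturbation laws; scales $\sigma_1,\dots,\sigma_M$; a constant $0\le K<J$.

**Procedure:**

1. for $m$ in $1:M$
2. &emsp; set $\vartheta^F_{0,j}=\Theta_j^{m-1}+\sigma_mZ_{0,j}$ and draw $X^F_{0,j}\sim P_0(\cdot\,;\vartheta^F_{0,j})$, for each $j$
3. &emsp; for $n$ in $1:N$
4. &emsp;&emsp; set $\vartheta_{n,j}=\vartheta^F_{n-1,j}+\sigma_mZ_{n,j}$ and draw $X_{n,j}\sim P_n(X^F_{n-1,j},\cdot\,;\vartheta_{n,j})$, for each $j$
5. &emsp;&emsp; set $w_{n,j}=g_n(X_{n,j};\vartheta_{n,j})$
6. &emsp;&emsp; draw $a_n(1),\dots,a_n(J)$ independently, with probabilities proportional to $w_{n,1},\dots,w_{n,J}$
7. &emsp;&emsp; set $(X^F_{n,j},\vartheta^F_{n,j})=(X_{n,a_n(j)},\vartheta_{n,a_n(j)})$
8. &emsp; end for; set $\Theta^m_j=\vartheta^F_{N,j}$
9. &emsp; with probability $K/J$, replace every $\Theta_j^m$ by $\Theta_1^m$
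10. end for

**Output:** the swarm $\Theta^M$ and its mean.

---

This is an instance of Section 2, with $a_0$ equal to the identity. For $K=0$,

$$
\pi_a(\vartheta)=\int\prod_jP_0(dx_{0,j};\vartheta_{0,j})\prod_{n=1}^N\prod_j\left\{P_n(x_{n-1,a_{n-1}(j)},dx_{n,j};\vartheta_{n,j})\,\frac{w_{n,a_n(j)}}{\sum_iw_{n,i}}\right\},
$$

where $w_{n,i}=g_n(x_{n,i};\vartheta_{n,i})$. This function is smooth by (A5) and (A6), and it is at least $(\epsilon^2/J)^{NJ}$. Line 9 replaces $a_N$ by the constant map $a_N(1)$ with probability $K/J$, which preserves smoothness and positivity. The algorithm treats its input particles symmetrically. Hence (A2)–(A4) hold. We now write $\rho_J$, $b_J$, $\mathcal A_J$ and $\mu_J$ to display the dependence on $J$.

**Corollary 4.** *Assume (A1), (A5) and (A6). Theorems 2 and 3 hold for Algorithm 1, for every $J\ge2$. In particular, for every cooling schedule $\sigma_m\to0$, the swarm converges to the maximum likelihood estimate $\hat\theta$ with probability zero.*

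*If the perturbations are bounded, this last conclusion also holds for nonperiodic models, provided that (A5) and the smoothness in (A6) hold in a neighborhood of $\hat\theta$.*

*Proof.* Only the final assertion remains. Compose the parameter with a smooth periodic map that takes values in the given neighborhood and is the identity near $\hat\theta$. This defines a periodic model. Suppose that the original swarm converges to $\hat\theta$ with positive probability. Then, for some $m$ and with positive probability, it does so while all particles remain, from iteration $m$ onward, in the region where the two models agree. The Markov property at iteration $m$ then contradicts Theorem 3 for the periodic model. ∎

To find the drift, let $\eta_n$ be the law of $X_n$ given $Y_{1:n-1}=y^*_{1:n-1}$ at parameter $\theta$. Define

$$
h_n(x)=\frac{f(y^*_{n:N}\mid X_n=x;\theta)}{f(y^*_{n:N}\mid y^*_{1:n-1};\theta)},\qquad \kappa(\theta)=K+\sum_{n=1}^N\eta_n(h_n^2).\tag{13}
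$$

The function $\kappa$ is smooth. It is at least $K+N$, since $\eta_n(h_n)=1$. Let $c_n=J^{-1}\sum_jw_{n,j}$, and let $\widehat L=\prod_nc_n$ be the usual likelihood estimate. Write $v_J(\theta)$ for the variance of $\widehat L/L(\theta)$ when all particles have parameter $\theta$. From now on, $K$ is fixed and all $O(\cdot)$ terms are uniform in $\theta$ and $J$.

**Theorem 5.** *Assume (A1), (A5) and (A6). As $J\to\infty$,*

$$
\rho_J=v_J+\frac{N+K}J+O(J^{-3/2})=\frac\kappa J+O(J^{-3/2}),\tag{14}
$$

$$
b_J=\frac{\Sigma\nabla\ell}{\rho_J}+O(1).\tag{15}
$$

*Proof.* Line 9 changes $\rho_J$ to $K/J+(1-K/J)\rho_J$, and it leaves each $\psi_{n,i}$ unchanged. We may therefore take $K=0$ in the first three steps.

*Step 1: the coalescence probability.* Work at a common parameter $\theta$. Let $q_i$ be the fraction of the total weight at stage $N$ carried by the descendants of initial particle $i$. Put $Q=\sum_iq_i^2$, so that $\rho_J=EQ$. We use the identity

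$$
E[\widehat L^2(1-Q)]=(1-J^{-1})^NL^2,\tag{16}
$$

which underlies the variance estimator of Lee and Whiteley (2018); see also Cérou, Del Moral and Guyader (2011). To verify it, put

$$
V_n(\phi)=J^{-2}\Big(\prod_{k<n}c_k\Big)^2\sum\phi(X_{n,i})\phi(X_{n,j}),
$$

where the sum is over ordered pairs with different initial ancestors. Given stage $n$, the particles at stage $n+1$ are independent and identically distributed. Hence the conditional expectation of $V_{n+1}(\phi)$ is $(1-J^{-1})V_n(g_nP_{n+1}\phi)$. Also, $EV_1(\phi)=(1-J^{-1})\eta_1(\phi)^2$ and $V_N(g_N)=\widehat L^2(1-Q)$. This proves (16). Since $E\widehat L=L$, it follows that

$$
E[(\widehat L/L)^2Q]=v_J+N/J+O(J^{-2}).\tag{17}
$$

Let $\tilde\eta_n$ be the conditional law of a particle at stage $n$ given the earlier stages. Let $L_n$ and $\widehat L_n$ be the likelihood of $y^*_{1:n}$ and its estimate. We have the martingale decomposition

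$$
\frac{\widehat L}L-1=\sum_{n=1}^N\frac{\widehat L_{n-1}}{L_{n-1}}\Big\{\frac1J\sum_jh_n(X_{n,j})-\tilde\eta_n(h_n)\Big\}.
$$

Therefore

$$
Jv_J=\sum_nE\big[(\widehat L_{n-1}/L_{n-1})^2\operatorname{Var}_{\tilde\eta_n}(h_n)\big].
$$

Under (A5), all these quantities are bounded. For bounded $\phi$, the standard particle filter bounds state that $\widehat L_{n-1}/L_{n-1}-1$ and $\tilde\eta_n(\phi)-\eta_n(\phi)$ have root mean square $O(J^{-1/2})$, with constants depending only on $\epsilon$, $N$ and $\sup|\phi|$ [Del Moral (2004), Chapter 7]. Thus $Jv_J=\kappa-N+O(J^{-1/2})$.

If a family has $s$ members at one stage, its size at the next stage is binomial with mean at most $\epsilon^{-2}s$. Family sizes consequently have bounded fourth moments, so $Eq_i^4=O(J^{-4})$ and $EQ^2=O(J^{-2})$. The Cauchy–Schwarz inequality now shows that the left side of (17) differs from $EQ$ by $O(J^{-3/2})$. This proves (14).

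*Step 2: a coupling.* Mark particle $(n,i)$ and its descendants. Compare the filter in which marked particles have parameter $\theta+\delta$ with the filter in which they have parameter $\theta$. In both, unmarked particles have parameter $\theta$. Call an index *discrepant* at a given stage if its state or its mark differs between the filters.

Let $e_k$ be the number of discrepant indices at stage $k$, and let $s_k$ be the number of marked particles in the second filter. As in Step 1, $Es_k\le C$. The filters can be made identical before stage $n$, and coupled at stage $n$ so that $Ee_n\le C|\delta|$. Stage 1 is obtained from stage 0 index by index, so the same bound holds at stage 1 when $n=0$.

For $k\ge1$, the next particles in each filter, with their marks, are drawn independently from a weighted mixture. By (A5) and (A6), the two mixtures differ in total variation by at most $C(e_k+|\delta|s_k)/J$. Couple each of the $J$ draws maximally. Then

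$$
Ee_{k+1}\le C\,E(e_k+|\delta|s_k),
$$

and so $Ee_k\le C|\delta|$ at every stage, including the output. Hence $|\psi_{n,i}(\theta,\delta)-\psi_{n,i}(\theta,0)|\le C|\delta|$, which gives $\alpha_n=O(1)$.

*Step 3: the response $\alpha_0$.* We use the conditional particle filter of Andrieu, Doucet and Holenstein (2010). Under $E^c_\delta$, index 1 is marked at every stage and follows a path drawn from the law of $X_{0:N}$ given the data at parameter $\theta+\delta$. The other $J-1$ indices start unmarked and are generated as in Step 2. We claim that

$$
\psi_{0,1}(\theta,\delta)=L(\theta+\delta)\,E^c_\delta[1/\widehat L].\tag{18}
$$

The left side is $J$ times the probability that output 1 descends from initial particle 1. There are $J^{N-1}$ possible lines of descent, and they contribute equally. Along one such line, the resampling probabilities multiply to $J^{-N}\widehat L^{-1}\prod_ng_n$. The product of $\prod_ng_n$ with the transition kernels along the line is $L(\theta+\delta)$ times the conditional law of the path. The remaining factors give the law of the other particles. This proves (18).

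The conditional path laws at $\theta$ and $\theta+\delta$ differ in total variation by $O(|\delta|)$. Couple them maximally, and couple the other indices as in Step 2. Again, $Ee_k\le C|\delta|$ and $Es_k\le C$. The two values of $c_k$ differ by at most $C(e_k+|\delta|s_k)/J$, and each is at least $\epsilon$. Therefore

$$
|E^c_\delta[1/\widehat L]-E^c_0[1/\widehat L]|\le C|\delta|/J.
$$

Since $\psi_{0,1}(\theta,0)=1$, equation (18) gives $E^c_0[1/\widehat L]=1/L(\theta)$. We conclude that

$$
\psi_{0,1}(\theta,\delta)=\frac{L(\theta+\delta)}{L(\theta)}+O(|\delta|/J),
$$

and hence $\alpha_0=\nabla\ell+O(1/J)$.

*Step 4: the drift.* Two outputs with a common ancestor at stage $n$ also have one at stage 0. Thus $\Lambda=\Sigma+O(\rho_J)$. Substituting this and the bounds of Steps 2 and 3 into (2), and using $\rho_J\asymp1/J$, gives (15). ∎

As a check, take $N=1$ and $K=0$, and let $g_1$ be independent of $x$. Then $\rho_J=1/J$, $\Lambda=(1-J^{-1})\Sigma$ and $\alpha_0=\alpha_1=(1-J^{-1})\nabla\ell$. Equation (2) gives $b_J=(J-1)\Sigma\nabla\ell$ exactly, so $\mu_J$ has density proportional to $L^{2(J-1)}$. This is the exponent found for the Wright–Fisher model by Sella and Hirsh (2005).

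To describe $\mu_J$ in general, we add a nondegeneracy condition.

**(A7)** At every critical point $\theta_i$ of $\ell$, the matrix $H_i=-\nabla^2\ell(\theta_i)$ is invertible.

There are then finitely many critical points. Fix small disjoint balls $B_i$ centered on them.

**Theorem 6.** *Assume (A1) and (A5)–(A7). As $J\to\infty$, the $\mu_J$-probability of the balls around the local maxima tends to one. Let $\theta_i$ be a local maximum, and consider a sequence of values of $J$ along which $\mu_J(B_i)$ is bounded away from zero. If $\theta$ has law $\mu_J(\cdot\mid B_i)$, then*

$$
\sqrt J(\theta-\theta_i)\Rightarrow N\big(0,\tfrac12\kappa(\theta_i)H_i^{-1}\big),\qquad J\{\ell(\theta_i)-\ell(\theta)\}\Rightarrow\tfrac14\kappa(\theta_i)\chi_p^2,\tag{19}
$$

*and*

$$
E\theta=\theta_i+O(1/J).\tag{20}
$$

*Proof.* By (15), $\mathcal A_J\ell=\rho_J^{-1}\nabla\ell^\top\Sigma\nabla\ell+O(1)$. This has integral zero under $\mu_J$. Using (14) and (A7), we obtain

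$$
\int\min_i|\theta-\theta_i|^2\,d\mu_J=O(1/J).\tag{21}
$$

So the complement of the balls has probability $O(1/J)$.

For any critical point $\theta_i$, restrict $\mu_J$ to $B_i$ and change variable to $z=\sqrt J(\theta-\theta_i)$. By (21), the resulting measures are tight. Let $\omega$ be a subsequential limit. For a smooth, compactly supported $\phi$, Theorem 5 shows that $J^{-1}\mathcal A_J$ applied to $\phi(\sqrt J(\theta-\theta_i))$ converges, uniformly in $z$, to

$$
-\kappa(\theta_i)^{-1}(\Sigma H_iz)^\top\nabla\phi(z)+\tfrac12\operatorname{tr}\{\Sigma\nabla^2\phi(z)\}.
$$

This expression therefore integrates to zero under $\omega$. By (B2), $\omega$ is invariant for the corresponding Ornstein–Uhlenbeck process.

If $\theta_i$ is not a local maximum, then $\Sigma H_i$ has a negative eigenvalue. The projection of the process on the corresponding left eigenvector is transient, so $\omega=0$. If $\theta_i$ is a local maximum, the unique invariant law is centered Gaussian. Its covariance $V$ solves

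$$
\Sigma H_iV+VH_i\Sigma=\kappa(\theta_i)\Sigma,
$$

so $V=\kappa(\theta_i)H_i^{-1}/2$. This gives the first limit in (19), and Taylor's theorem gives the second.

For (20), take a smooth vector-valued function supported in $B_i$ and equal to $\theta-\theta_i$ on a smaller concentric ball $B_i'$. Apply $\mathcal A_J$ and integrate. On $B_i\setminus B_i'$, the integrand is $O(J)$ and the probability is $O(1/J)$. Hence $\int_{B_i'}b_J\,d\mu_J=O(1)$. On $B_i'$, Theorem 5 gives

$$
b_J=-\frac J{\kappa(\theta_i)}\Sigma H_i(\theta-\theta_i)+O\big(1+J|\theta-\theta_i|^2\big).
$$

Together with (21), this proves (20). ∎

When $\ell$ has a single local maximum, Theorems 2 and 6 describe the output of slowly cooled IF2. Its error has exact order $J^{-1/2}$, and the limit law does not depend on the perturbation covariance. Averaging improves on this. Under the schedules of Theorem 3(a), the $\sigma_m^2$-weighted average of those iterates $\bar\theta_{m-1}$ that lie in the ball around $\hat\theta$ converges almost surely. By (20), its limit is within $O(1/J)$ of $\hat\theta$.

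When there are several local maxima, the dependence of $\kappa$ on $\theta$ has a more serious effect.

**Theorem 7.** *For every $B>0$, there is a POMP model satisfying (A5)–(A7), with $p=N=1$ and two latent states, with the following property. The log likelihood has a unique global maximum $\hat\theta$ and another local maximum $\theta^\dagger$, with $\ell(\theta^\dagger)=\ell(\hat\theta)-2B$. For IF2 with any perturbations satisfying (A1), and for every $\delta>0$, there is a $c>0$ such that*

$$
\lim_{M\to\infty}\mathbb P\big(|\Theta_1^M-\theta^\dagger|<\delta\big)\ge1-e^{-cJ}
$$

*for all sufficiently large $J$, where distance is measured on $\mathbb T$. This holds for every starting swarm and every schedule with $\sigma_m\to0$ and $\sum_m\sigma_m^2=\infty$.*

*Proof.* Let $X_1$ be uniform on $\{-1,1\}$. Let $Y_1$ be binary, with observed value 1, and set

$$
g_1(x;\theta)=\tfrac12\,e^{B(\cos\theta+6\cos2\theta-7)}\left\{1+x\sqrt{\frac{2+\cos\theta}{6-\cos\theta}}\right\}.
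$$

This is a smooth function with values in $(0,1)$. Up to a constant, $\ell(\theta)=B(\cos\theta+6\cos2\theta)$. Its critical points are nondegenerate, and its local maxima are $\hat\theta=0$ and $\theta^\dagger=\pi$. Formula (13) with $K=0$ gives $\kappa(\theta)=8/(6-\cos\theta)$.

The model is even in $\theta$, so $b_J$ is odd by (2). Its integral over a period is therefore zero, and $\mu_J$ has density proportional to $\exp\{2\Sigma^{-1}\int_0^\theta b_J\}$. By Theorem 5, the exponent is $2J\{U(\theta)+o(1)\}$, uniformly in $\theta$, where

$$
U(\theta)=\int_0^\theta\frac{\ell'(s)}{\kappa(s)}\,ds.
$$

As a function of $u=\cos\theta$, the potential $U$ has derivative $B(1+24u)(6-u)/8$. It first decreases and then increases on $[-1,1]$, so its maximum is at an endpoint. Since

$$
U(0)-U(\pi)=\frac B8\int_{-1}^1(1+24u)(6-u)\,du=-\frac B2,
$$

the unique maximizer is $\pi$. The complement of any neighborhood of $\pi$ thus has exponentially small $\mu_J$-probability. Theorem 2 completes the proof. ∎

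In this example, increasing $J$ makes the wrong answer more certain. Holding $J$ constant over sufficiently long successive stretches of iterations also yields sequences $J_m\to\infty$ for which IF2 fails to converge to $\hat\theta$ in probability.

We finish by identifying the selected modes in any dimension. Write $|z|_*^2=z^\top\Sigma^{-1}z$, and define the cost of passing from $x$ to $y$ by

$$
\mathcal V(x,y)=\inf\ \frac12\int_0^T\frac{|\dot\gamma-\Sigma\nabla\ell(\gamma)|_*^2}{\kappa(\gamma)}\,dt.\tag{22}
$$

The infimum is over $T>0$ and absolutely continuous paths $\gamma$ in $\mathbb T$ from $x$ to $y$. Let $\mathcal W_i$ be the least total cost of a spanning tree on the critical points whose edges are all directed toward $\theta_i$.

**Theorem 8.** *Assume (A1) and (A5)–(A7).*

*(a) As $J\to\infty$, $\mu_J$ concentrates on the critical points that minimize $\mathcal W_i$.*

*(b) Suppose that $\ell$ has a unique global maximum $\hat\theta$. There is a $\beta>0$, depending only on $\ell$ and $\Sigma$, such that $\mu_J\Rightarrow\delta_{\hat\theta}$ whenever $\max\kappa<(1+\beta)\min\kappa$. In particular, this holds for Algorithm 1 for every sufficiently large fixed $K$.*

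*Proof.* The generator $\mathcal A_J/J$ has diffusion matrix $\Sigma/J$. By Theorem 5, its drift converges uniformly to $\Sigma\nabla\ell/\kappa$. The time change $dt\mapsto dt/\kappa$ transforms the action in (B3) into (22).

Every trajectory of the limiting vector field converges to a critical point, since $\ell$ increases along it and (A7) holds. Consider a closed path through $\theta_i$ and a point $y\ne\theta_i$. Along it, $\int\nabla\ell^\top\dot\gamma\,dt=0$. Its cost is therefore at least

$$
\frac1{\max\kappa}\int|\dot\gamma|_*\,|\Sigma\nabla\ell(\gamma)|_*\,dt.
$$

This is bounded away from zero, because the path crosses an annulus around $\theta_i$ that contains no critical point. Thus (B3) applies and proves (a).

For (b), let $\mathcal V^0$ and $\mathcal W_i^0$ be the costs with $\kappa\equiv1$. Reversing paths shows that

$$
\mathcal V^0(x,y)-\mathcal V^0(y,x)=2\{\ell(x)-\ell(y)\}.
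$$

Label the critical points so that $\theta_1=\hat\theta$. In an optimal tree directed toward $\theta_i$, reverse the edges on the path from $\theta_1$ to $\theta_i$. This produces a tree directed toward $\theta_1$, and shows that

$$
\mathcal W_i^0\ge\mathcal W_1^0+2\{\ell(\hat\theta)-\ell(\theta_i)\}.
$$

Choose $\beta>0$ so that $\mathcal W_i^0\ge(1+\beta)\mathcal W_1^0$ for all $i\ne1$. These $\mathcal W_i^0$ are positive. Under the stated condition on $\kappa$,

$$
\mathcal W_1\le\frac{\mathcal W_1^0}{\min\kappa}<\frac{\mathcal W_i^0}{\max\kappa}\le\mathcal W_i\qquad(i\ne1).
$$

Part (a) now gives $\mu_J\Rightarrow\delta_{\hat\theta}$. Finally, (13) shows that $\max\kappa/\min\kappa\to1$ as $K\to\infty$. ∎

## 4. Discussion

Combining (14) and (19) gives a rule that can be evaluated from replicated particle filters. For large $J$, a slowly cooled IF2 run that ends near a local maximum falls short of it by approximately

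$$
\frac14\Big(v_J+\frac NJ\Big)\chi^2_p
$$

log likelihood units. For example, with $p=10$, $v_J=1$ and $J$ much larger than $N$, the rule gives a typical loss of about 2.5 units. Slower cooling does not remove this loss. It can be reduced by increasing $J$, or by averaging the iterates as described after Theorem 6.

Ionides et al. (2011) asked for a formal study of the role of mixing. In the present limit, the Monte Carlo difficulty of the model enters through $\kappa$. If each transition kernel is bounded above and below by fixed multiples of a probability measure, and (A5) holds uniformly in $n$, then the $h_n$ are bounded independently of $N$. In that case $\kappa=O(N)$. When the observed information is also proportional to $N$, the limiting covariance in (19) is bounded in $N$, whereas the limiting log likelihood loss is of order $pN/J$. Our theorems hold for each fixed $N$. We have not proved that the approximations are uniform in $N$.

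The failure in Theorem 7 arises because the swarm escapes more readily from regions where the filter is noisy. Line 9 of Algorithm 1 makes the temperature nearly uniform by adding coalescence that does not depend on the parameter. The price is the increase in $\kappa$ in (19). Transitions between modes of the limiting diffusion take a time exponential in $J$. Theorems 7 and 8 therefore describe the eventual result of very slow cooling, and a short run will generally remain near a mode found while the perturbations were large.

The constants in Theorem 2 depend on $J$, and we have not attempted to make them small. Regimes in which $J$ grows as fast as $1/\sigma$ require a different analysis. We have also assumed multinomial resampling, as in the published IF2 algorithm. Section 2 applies to any other scheme satisfying (A2)–(A4), but $\kappa$ would have to be recalculated.

## Appendix: Some standard results on diffusions

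**(B1)** A diffusion on $\mathbb T$ with smooth drift and constant positive definite diffusion matrix has a unique invariant law $\mu$, which has a smooth positive density. For each $k$, there are $C,\lambda>0$ such that

$$
\|T_tF-\mu(F)\|_k\le Ce^{-2\lambda t}\|F\|_k\qquad(t\ge0).
$$

Indeed, the transition density at time 1 is smooth and positive. Doeblin's argument gives exponential decay in the supremum norm, and $T_1$ maps bounded functions boundedly into $C^k$. For $t\le1$, the bound follows by differentiating the stochastic flow. Consequently, for smooth $F$, the function $G=-\int_0^\infty\{T_tF-\mu(F)\}\,dt$ is smooth and solves $\mathcal AG=F-\mu(F)$.

**(B2)** Let $\mathcal A$ be the generator of an Ornstein–Uhlenbeck process on $\mathbb R^p$, not necessarily stable. A finite measure $\omega$ satisfying $\int\mathcal A\phi\,d\omega=0$ for all smooth, compactly supported $\phi$ is invariant for the process. This is a case of Echeverría's theorem [Ethier and Kurtz (1986), Chapter 4, Theorem 9.17].

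**(B3)** Let $\mu^\varepsilon$ be the invariant law of a diffusion on $\mathbb T$ with diffusion matrix $\varepsilon\Sigma$ and smooth drift $b^\varepsilon$. Suppose that $b^\varepsilon$ converges uniformly to a smooth field $b^0$ as $\varepsilon\to0$. Let $\mathcal V(x,y)$ be the infimum of $\frac12\int_0^T|\dot\gamma-b^0(\gamma)|_*^2\,dt$ over $T$ and paths from $x$ to $y$. Suppose that every trajectory of $b^0$ converges to one of finitely many points $x_i$, and that $\mathcal V(x_i,y)+\mathcal V(y,x_i)>0$ whenever $y\ne x_i$. Define $\mathcal W_i$ by spanning trees, as in Section 3. Then $\mu^\varepsilon$ gives probability tending to one to every neighborhood of $\{x_i:\mathcal W_i=\min_k\mathcal W_k\}$ [Freidlin and Wentzell (2012), Chapter 6, Section 4].
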